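\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Dirichlet}{\mathrm{Dirichlet}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[A short analysis of the twisted Bose--Einstein Markov chain]{A short proof of the mixing and spectral bounds for the twisted Bose--Einstein Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J10, 60C05}
\keywords{Mixing times, eigenvalues, Burnside process, Bose--Einstein chain, Chinese restaurant process, exchangeability, parking functions}

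\begin{document}

\begin{abstract}
Feng and Paguyo found the second largest eigenvalue $\rho$ of the twisted Bose--Einstein Markov chain on $[k]^n$, and proved upper and lower bounds which give a mixing time of order $\log n$ when $k$ is a power of $n$. We give a short, self-contained proof of their theorem, with the same constants. Interchanging two labels shows that the distance to stationarity after $t$ steps is at most $k\binom n2\rho^t$. This is smaller than the square of their upper bound, and it identifies the eigenvalue at once. The logarithmic lower bound comes from following the length of a single cycle. Their result for parking functions follows.
\end{abstract}

\maketitle

\section{Introduction}

A common way to draw a random element of a large finite set is to run a Markov chain until it is close to equilibrium, and the cost of the method depends on how long this takes. Feng and Paguyo \cite{FP26a} recently answered this question for a family of chains on words, settling a conjecture of Diaconis \cite{Dia05}. The purpose of this paper is to give a simpler proof of their theorem.

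\subsection{Burnside Process}

Suppose that a finite group acts on a finite set. Jerrum's {\em Burnside process} \cite{Jer93} moves from a point $x$ by drawing a uniform element of the stabilizer $G_x$, and then a uniform fixed point of that element. At equilibrium all orbits are equally likely. Convergence can be slow \cite{GJ02}, so each group action calls for its own analysis. The {\em twisted} Burnside process of Diaconis and Zhong \cite{DZ21} replaces the uniform draws by weighted ones.

\subsection{The Twisted Bose--Einstein Markov Chain and Main Results}

Throughout, $n,k\ge2$ are integers, $\theta>0$, and $[k]=\{1,\ldots,k\}$. We call the elements of $[k]$ {\em labels} and the elements of $[k]^n$ {\em words}. The {\em classes} of a word $x$ are the sets $\{r:x_r=a\}$ for $a\in[k]$. When $S_n$ permutes the coordinates, $G_x$ consists of the permutations that preserve every class of $x$. Write $\ell(\sigma)$ for the number of cycles of $\sigma$, and put $W(x)=\sum_{\sigma\in G_x}\theta^{\ell(\sigma)}$. One step of the {\em twisted Bose--Einstein Markov chain} from $x$ is as follows.
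\begin{itemize}
\item Draw $\sigma\in G_x$ with probability $\theta^{\ell(\sigma)}/W(x)$.
\item Give the cycles of $\sigma$ independent uniform labels. This produces a uniform word fixed by $\sigma$.
\end{itemize}
Let $K$ be the transition kernel. The quantity $W(x)K(x,y)=\sum_{\sigma\in G_x\cap G_y}(\theta/k)^{\ell(\sigma)}$ is positive and symmetric in $x$ and $y$. Hence $K$ is irreducible, aperiodic and reversible, with stationary distribution $\pi$ proportional to $W$. Let $\lambda_2(K)$ be its second largest eigenvalue, and set
\[
d_K(t)=\max_x\|K^t(x,\cdot)-\pi\|_{\TV},\qquad t_{\mix,K}(\epsilon)=\min\{t\ge0:d_K(t)\le\epsilon\}.
\]
With $\psi=\Gamma'/\Gamma$ the digamma function, we abbreviate
\[
\rho=\frac{k-1}{k(\theta+1)},\qquad \mu=\psi(\theta+1)-\psi(1),\qquad m=\min\{n,k\}.
\]
The following is \cite[Theorem~1.1]{FP26a}, together with a sharper upper bound.

\begin{theorem}\label{thm:main}
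We have $\lambda_2(K)=\rho$. For all $t\ge1$,
\begin{equation}\label{eq:main-lower}
d_K(t)\ge\max\left\{\frac{\max\{\theta+1,\theta(k-1)\}}{k\theta+1}\,\rho^t,\ 1-\frac{\mu t+\log(2+\theta^{-1})}{\log m}\right\}
\end{equation}
and
\begin{equation}\label{eq:main-upper}
d_K(t)\le\min\left\{1,\ k\binom n2\rho^t\right\}\le\frac n2\sqrt{2k}\,\rho^{t/2}.
\end{equation}
In particular, if $\theta>0$, $\beta>0$ and $0<\epsilon<1$ are fixed and $k=n^{\beta+o(1)}$, then $t_{\mix,K}(\epsilon)=\Theta_{\theta,\beta,\epsilon}(\log n)$.
\end{theorem}

For $\theta=1$, Aldous \cite{AF02} had shown that $d_K(t)\le n(1-1/k)^t$, and Diaconis \cite{Dia05} conjectured that the mixing time has order $\log n$ when $k$ has order $n$. For $k=2$, the spectrum is studied in \cite{DZ21,DLR25}. For fixed $k$, Crane and Lalley \cite{CL13} proved cutoff, and the limit profile was found in \cite{FP26b}.

The proof in \cite{FP26a} represents $K^t$ by a product of random stochastic matrices and then makes three separate arguments. A mean-square contraction lemma gives the upper bound with rate $\rho^{t/2}$. This only shows that $\lambda_2(K)\le\sqrt\rho$, so the eigenvalue is found by a second argument, which estimates the moments of the trace of the product using the spectrum of the chain with $n=2$. The logarithmic lower bound follows the entropy of a row of the product, using the expected entropy of a Dirichlet vector and an inequality for the entropy of a mixture.

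We replace the first two arguments by one observation. The law of the matrix product does not change when two rows are interchanged, and this makes the effect of changing one coordinate of the starting word {\em quadratic} in the difference of those rows. The resulting bound has the exact rate $\rho^t$, so no spectral computation is left to do. We replace the third argument by a one-line calculation with harmonic numbers, which involves no random matrices.

Several ingredients are not ours. The matrix representation is due to Crane \cite{Cra14} and Crane and Lalley \cite{CL13}, and was applied to this chain in \cite{FP26a}. The collision eigenfunction, the comparison of words one coordinate at a time, the use of Jensen's inequality at stationarity, and the transfer to parking functions are also taken from \cite{FP26a}. We include their short proofs. The interchange of rows is an instance of the antisymmetry device from Stein's method of exchangeable pairs \cite{Ste86}.

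\subsection{Application to Parking Functions}

Let $\PF_n$ be the set of {\em parking functions}, the words in $[n]^n$ which have at least $i$ entries in $[i]$ for each $i\in[n]$. Let $K_{\PF}$ be the kernel of the Burnside process for the action of $S_n$ on $\PF_n$ by permuting coordinates. The case $\theta=1$, $k=n+1$ of Theorem~\ref{thm:main} yields \cite[Theorem~1.2]{FP26a}, with the same sharpening.

\begin{theorem}\label{thm:PF}
Let $n\ge2$. Then $\lambda_2(K_{\PF})=\lambda:=\frac{n}{2(n+1)}$, and for all $t\ge1$,
\[
\max\left\{\frac n{n+2}\lambda^t,\ 1-\frac{t+\log3}{\log n}\right\}\le d_{K_{\PF}}(t)\le\min\left\{1,\ (n+1)\binom n2\lambda^t\right\}\le n\sqrt{\frac{n+1}2}\,\lambda^{t/2}.
\]
In particular, $t_{\mix,K_{\PF}}(\epsilon)=\Theta_\epsilon(\log n)$ for fixed $0<\epsilon<1$.
\end{theorem}

\subsection{Outline}

Section~\ref{sec:prelim} lists four standard formulas. Section~\ref{sec:chain} describes a step of the chain one coordinate at a time and draws two consequences. Section~\ref{sec:bounds} proves the upper bound, the eigenvalue formula and the lower bounds, and then the two theorems.

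\section{Preliminaries}\label{sec:prelim}

We view distributions on a finite set as vectors, so that $\|p-q\|_{\TV}=\frac12\|p-q\|_1$, and we write $p(f)$ for the mean of $f$ under $p$. If the values of $f$ lie in an interval of length $M$, then
\begin{equation}\label{eq:test}
|p(f)-q(f)|\le M\|p-q\|_{\TV}.
\end{equation}
Any two vectors satisfy $\|u\otimes v\|_1=\|u\|_1\|v\|_1$. Replacing one factor at a time therefore gives, for probability vectors $p_r$ and $q_r$,
\begin{equation}\label{eq:product}
\Big\|\bigotimes_r p_r-\bigotimes_r q_r\Big\|_1\le\sum_r\|p_r-q_r\|_1.
\end{equation}
Write $(z)_{(j)}=z(z+1)\cdots(z+j-1)$, with $(z)_{(0)}=1$. The moments of $Z\sim\Dirichlet(\theta/k,\ldots,\theta/k)$ are
\begin{equation}\label{eq:moments}
\E\prod_{b=1}^kZ_b^{j_b}=\frac{\prod_{b=1}^k(\theta/k)_{(j_b)}}{(\theta)_{(j_1+\cdots+j_k)}}.
\end{equation}
Finally, the usual series for the digamma function reads
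\begin{equation}\label{eq:digamma}
\mu=\sum_{j\ge1}\left(\frac1j-\frac1{\theta+j}\right).
\end{equation}

\section{The Twisted Bose--Einstein Markov Chain}\label{sec:chain}

The weight $\theta^{\ell(\sigma)}$ factors over the classes of $x$, so the classes are updated independently. On a class of size $N$, we build $\sigma$ by the Chinese restaurant process of Dubins and Pitman \cite[Chapter~3]{Pit06}. Place the elements of the class one at a time, in any fixed order. When $j$ elements have been placed, the next one
\begin{itemize}
\item starts a new cycle, which receives a uniform label, with probability $\theta/(\theta+j)$;
\item is inserted directly after a given earlier element, in that element's cycle, with probability $1/(\theta+j)$.
\end{itemize}
Each permutation $\tau$ of the class arises from exactly one sequence of insertions, with probability $\theta^{\ell(\tau)}/(\theta)_{(N)}$. So this procedure performs one step of $K$.

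\subsection{Collision Eigenfunctions}

For $r\ne s$ let $A_{rs}=\{x:x_r=x_s\}$, and put $c=\frac{\theta+1}{k\theta+1}$.

\begin{lemma}\label{lem:collision}
The function $\one_{A_{rs}}-c$ is an eigenfunction of $K$ with eigenvalue $\rho$. Consequently,
\begin{equation}\label{eq:collision}
K^t(x,A_{rs})=c+\rho^t\bigl(\one_{A_{rs}}(x)-c\bigr)\qquad\text{and}\qquad\pi(A_{rs})=c.
\end{equation}
\end{lemma}

\begin{proof}
Placing $r$ and $s$ first shows that they share a cycle with probability $\one_{A_{rs}}(x)/(\theta+1)$. If they do not, their new labels agree with probability $1/k$. Hence $K(x,A_{rs})=1/k+\rho\one_{A_{rs}}(x)$, and the first claim follows from $1/k=(1-\rho)c$. Iterating gives the formula for $K^t$, and letting $t\to\infty$ gives the one for $\pi$.
\end{proof}

\subsection{Dirichlet Product Representation}

\begin{lemma}\label{lem:rows}
For each $t\ge1$ there is a random $k\times k$ stochastic matrix $R$, whose rows $R_1,\ldots,R_k$ are exchangeable, such that
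\[
K^t(x,\cdot)=\E[R_{x_1}\otimes\cdots\otimes R_{x_n}]\qquad\text{for all }x\in[k]^n.
\]
\end{lemma}

\begin{proof}
Suppose that $j$ elements of a class have been placed and that $j_b$ of them have received the label $b$. The next one receives $b$ with probability $(\theta/k+j_b)/(\theta+j)$, as in P\'olya's urn. Let $n_{ab}=|\{r:x_r=a,\ y_r=b\}|$, and let $Q$ be a $k\times k$ matrix with independent $\Dirichlet(\theta/k,\ldots,\theta/k)$ rows. Multiplying the urn probabilities and using \eqref{eq:moments},
\[
K(x,y)=\prod_{a=1}^k\frac{\prod_{b=1}^k(\theta/k)_{(n_{ab})}}{(\theta)_{(n_{a1}+\cdots+n_{ak})}}=\E\prod_{a,b}Q(a,b)^{n_{ab}}=\E\prod_{r=1}^nQ(x_r,y_r).
\]
That is, $K=\E[Q^{\otimes n}]$. Hence $K^t=\E[R^{\otimes n}]$, where $R$ is a product of $t$ independent copies of $Q$. Permuting the rows of $R$ amounts to permuting the rows of its first factor, which does not change its law.
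\end{proof}

\section{Mixing and Spectral Bounds}\label{sec:bounds}

\subsection{The Upper Bound and the Second Largest Eigenvalue}

\begin{proposition}\label{prop:upper}
For all $t\ge1$, we have $d_K(t)\le k\binom n2\rho^t$.
\end{proposition}

\begin{proof}
Take $R$ from Lemma~\ref{lem:rows}, fix labels $a\ne b$, and let $D=R_a-R_b$. Since $\E\langle R_{x_1},R_{x_2}\rangle=K^t(x,A_{12})$, equation \eqref{eq:collision} shows that $\E\langle R_a,R_a\rangle$ and $\E\langle R_b,R_b\rangle$ both exceed $\E\langle R_a,R_b\rangle$ by $\rho^t$. By Cauchy--Schwarz,
\[
\E\|D\|_1^2\le k\,\E\|D\|_2^2=2k\rho^t.
\]

Consider two words $x=(z,a)$ and $y=(z,b)$, where $z\in[k]^{n-1}$. Write $R_z=R_{z_1}\otimes\cdots\otimes R_{z_{n-1}}$, and let $z'$ be $z$ with the labels $a$ and $b$ interchanged. Interchanging rows $a$ and $b$ preserves the law of $R$, while it turns $R_z$ into $R_{z'}$ and $D$ into $-D$. Therefore
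\[
K^t(x,\cdot)-K^t(y,\cdot)=\E[R_z\otimes D]=-\E[R_{z'}\otimes D]=\tfrac12\,\E\bigl[(R_z-R_{z'})\otimes D\bigr].
\]
Corresponding factors of $R_z$ and $R_{z'}$ differ by $0$ or $\pm D$, so \eqref{eq:product} gives $\|R_z-R_{z'}\|_1\le(n-1)\|D\|_1$. Thus
\[
\|K^t(x,\cdot)-K^t(y,\cdot)\|_{\TV}\le\frac{n-1}4\,\E\|D\|_1^2\le\frac{k(n-1)}2\,\rho^t.
\]
The same bound holds wherever the differing coordinate is. Any two words are joined by at most $n$ such changes, and $\pi=\sum_y\pi(y)K^t(y,\cdot)$, so the triangle inequality completes the proof.
\end{proof}

\begin{corollary}\label{cor:eigenvalue}
We have $\lambda_2(K)=\rho$.
\end{corollary}

\begin{proof}
Let $f$ be an eigenfunction with $\pi(f)=0$ and eigenvalue $\lambda$, scaled so that $\max|f|=1$. By \eqref{eq:test},
\[
|\lambda|^t=\max_x|K^tf(x)-\pi(f)|\le2d_K(t)\le kn(n-1)\rho^t.
\]
Letting $t\to\infty$ gives $|\lambda|\le\rho$. The value $\rho$ is attained, by Lemma~\ref{lem:collision}.
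\end{proof}

\subsection{The Lower Bounds}

The idea is that the logarithm of the size of a class falls by at most $\mu$ per step on average, while it has to fall from $\log n$ to about $\log(n/m)$.

\begin{proposition}\label{prop:lower}
For all $t\ge0$, we have $d_K(t)\ge1-\dfrac{\mu t+\log(2+\theta^{-1})}{\log m}$.
\end{proposition}

\begin{proof}
Let $N(x)$ be the size of the class of $x$ that contains coordinate $1$. We use the test function
\[
f(x)=\log\min\{m,\ n/N(x)\}\in[0,\log m].
\]

Put $h(i)=\sum_{j=1}^{i-1}1/j$. In a step from a word $x$ with $N(x)=N$, place coordinate $1$ first, and let $L_j$ be the length of its cycle when $j$ elements of its class have been placed. Then $h(L_1)=0$. The next element joins this cycle with probability $L_j/(\theta+j)$, and in that case $h(L_j)$ increases by $1/L_j$. The expected increase is $1/(\theta+j)$, so by \eqref{eq:digamma},
\[
\E h(L_N)=\sum_{j=1}^{N-1}\frac1{\theta+j}\ge h(N)-\mu.
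\]
The new class of coordinate $1$ contains its cycle, and $h$ is increasing. Hence the chain $(X_t)$ started from a constant word satisfies $\E h(N(X_t))\ge h(n)-\mu t$. Since $\log(n/i)\le h(n)-h(i)$ for $1\le i\le n$, we obtain
\begin{equation}\label{eq:early}
\E f(X_t)\le\mu t.
\end{equation}

On the other hand, $m\le n$ gives $e^{-f}=\max\{1/m,\,N/n\}\le1/m+(N-1)/n$. By \eqref{eq:collision}, the mean of $N-1=\sum_{s=2}^n\one_{A_{1s}}$ under $\pi$ is $(n-1)c$, and $c\le(1+\theta^{-1})/k\le(1+\theta^{-1})/m$. Thus $\pi(e^{-f})\le(2+\theta^{-1})/m$, and Jensen's inequality gives
\begin{equation}\label{eq:stationary}
\pi(f)\ge\log m-\log(2+\theta^{-1}).
\end{equation}
Subtract \eqref{eq:early} from \eqref{eq:stationary} and apply \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The eigenvalue is given by Corollary~\ref{cor:eigenvalue}. Testing on the event $A_{12}$ in \eqref{eq:collision} gives $d_K(t)\ge\max\{c,1-c\}\rho^t$, which is the first bound in \eqref{eq:main-lower}. The second is Proposition~\ref{prop:lower}. Proposition~\ref{prop:upper} and the inequality $\min\{1,u\}\le\sqrt u$ give \eqref{eq:main-upper}. Since $\rho\le1/(\theta+1)$, the two propositions imply
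\[
\frac{(1-\epsilon)\log m-\log(2+\theta^{-1})}{\mu}\le t_{\mix,K}(\epsilon)\le\left\lceil\frac{\log(kn^2/\epsilon)}{\log(\theta+1)}\right\rceil.
\]
Both sides have order $\log n$ when $k=n^{\beta+o(1)}$ with $\beta>0$.
\end{proof}

\begin{remark}[The lumped chain]
As in \cite{FP26a}, the eigenvalue, the upper bound and Proposition~\ref{prop:lower} also hold for the chain lumped onto $S_n$-orbits. Lumping creates no new eigenvalues and does not increase total variation distance. The eigenfunction $\sum_{r<s}(\one_{A_{rs}}-c)$ is nonzero and constant on orbits. The proof of Proposition~\ref{prop:lower} works with any coordinate in place of $1$, and the average of the $n$ resulting test functions is constant on orbits.
\end{remark}

\subsection{Consequences for Parking Functions}

Identify $[n+1]$ with $\Z_{n+1}$, and write $u+j$ for the word obtained by adding $j$ to every entry of $u$. Pollak's lemma \cite{FR74} states that every word in $[n+1]^n$ has the form $u+j$ for a unique pair $(u,j)\in\PF_n\times\Z_{n+1}$.

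\begin{proof}[Proof of Theorem~\ref{thm:PF}]
Take $\theta=1$ and $k=n+1$. The words $u$ and $u+j$ have the same stabilizer. So a uniform word fixed by $\sigma$ is a uniform parking function fixed by $\sigma$, plus an independent uniform shift. In the coordinates $(u,j)$ this says that $K=K_{\PF}\otimes U$, where $U$ is the matrix on $\Z_{n+1}$ with all entries $1/(n+1)$. Now $U^t=U$ for $t\ge1$, and the eigenvalues of $U$ are $1,0,\ldots,0$. Hence $d_K(t)=d_{K_{\PF}}(t)$ for $t\ge1$, and the two kernels have the same nonzero eigenvalues with multiplicity. Apply Theorem~\ref{thm:main}, in which $\rho=\frac n{2(n+1)}$, $\mu=1$ and $m=n$.
\end{proof}

\end{document}
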